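\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\BC{\mathbb C}\def\BP{\mathbb P}\def\BO{\mathbb O}\def\BS{\mathbb S}\def\BA{\mathbb A}
\def\fg{\mathfrak g}\def\fn{\mathfrak n}\def\cO{\mathcal O}
\def\ww{\wedge}\def\ot{\otimes}\def\op{\oplus}
\def\La#1{\Lambda^{#1}}
\def\hS{\hat S}\def\hT{\hat T}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rigidity of projected Hermitian symmetric spaces]{Griffiths-Harris rigidity of projected Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I determine exactly how many quadrics can be dropped from the second fundamental form of an irreducible compact Hermitian symmetric space, or of a product of two projective spaces, before it ceases to characterize the space up to linear projection. For the irreducible spaces of rank two other than quadrics, and for $D_6/P_6$ and $E_7/P_7$, the set of asymptotic directions alone is enough. It is not enough for all but finitely many irreducible spaces of rank at least four.
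\end{abstract}
\maketitle

\section{Introduction}

Let $X^n\subset\BP^{n+a}$ be a connected complex submanifold, with Zariski closure $\overline X$, and let $x\in X$ be a general point. The second fundamental form gives a vector space of quadrics $|II_{X,x}|\subset S^2T^*_xX$. Their common zeros in $\BP T_xX$ are the {\it asymptotic directions} at $x$. Several homogeneous varieties can be recognized from their full system of quadrics. {\it How much of the system is needed, and do the asymptotic directions suffice?}

Throughout, $Z^n\subset\BP V$ is an irreducible compact Hermitian symmetric space of rank at least two, or a Segre variety $\BP^r\times\BP^s$, in its minimal homogeneous embedding. Write $T$ for a tangent space of $Z$ and $S\subset\BP T$ for the asymptotic directions. Say that $X^n$ is a {\it projection of $Z$} if $\overline X$ is the closure of the image of $Z$ under a linear map $V\to\BC^{n+a+1}$. The quadrics of a projection form a subspace of $|II_Z|$, which usually varies from point to point and has no symmetry.

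Answering a question of Griffiths and Harris \cite{GH}, Landsberg \cite{L1,L2} proved that $|II_{X,x}|\simeq|II_Z|$ implies $\overline X=Z$ when $Z$ has rank two. Quadrics must be excluded, and so must $\BP^1\times\BP^s$, see \cite{LR}. Hwang and Yamaguchi \cite{HY} treated higher rank, assuming that all the fundamental forms agree, and Landsberg and Robles \cite{LR} extended their method to other homogeneous varieties. In \cite[Theorem 2.6]{L3}, Landsberg deduced from \cite{HY} that an irreducible $Z$ other than a quadric is determined by its asymptotic directions, provided that $X$ spans a projective space as large as $\BP V$. In all these results $X$ has every quadric of the model. Here I remove that requirement, and make no assumption on the codimension or on the higher fundamental forms.

Let $c$ be the smallest codimension in $\BP T$ of a component of $S$:
$$
\begin{array}{c|ccccccc}
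Z& Q^n&\BP^r\times\BP^s&G(r,r+s)&LG(r,2r)&D_m/P_m&\BO\BP^2&E_7/P_7\\ \hline
c&1&\min(r,s)&(r-1)(s-1)&\binom r2&\binom{m-2}2&5&10
\end{array}
$$
A hypothesis at a general point is understood to hold on a nonempty open subset of $X$. The subspaces of $|II_Z|$ below may depend on the point.

\begin{theorem}\label{codim}
Let $X^n\subset\BP^{n+a}$ and let $x\in X$ be a general point. If $|II_{X,x}|$ is isomorphic to a subspace of $|II_Z|$ of codimension at most $c-2$, then $X$ is a projection of $Z$. For every $Z$, this is false with $c-1$ in place of $c-2$.
\end{theorem}

Landsberg's theorem is the case of rank two and codimension zero, where the projection must be injective for reasons of dimension. Its two exceptions are exactly the spaces with $c=1$.

\begin{theorem}\label{cone}
Let $X^n\subset\BP^{n+a}$ and let $x\in X$ be a general point.

1. Let $Z$ be $G(2,m)$ with $m\geq5$, $\BS_{10}=D_5/P_5$, $\BO\BP^2$, $D_6/P_6$ or $E_7/P_7$. If the set of asymptotic directions at $x$ is projectively equivalent to $S$, then $X$ is a projection of $Z$.

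2. Let $Z$ be irreducible and not a quadric, and let $n\leq k\leq\dim|II_Z|$. There is a dense open set of $k$-dimensional subspaces of $|II_Z|$ such that, if $|II_{X,x}|$ is isomorphic to one of them, then $X$ is a projection of $Z$.
\end{theorem}

For $G(2,m)$, part 1 applies to systems with as few as $2m-7$ of the $\binom{m-2}2$ quadrics. One would like part 1 to hold for every $Z$ with $c\geq 2$. It does not.

\begin{theorem}\label{flex}
Let $Z$ be one of the following:

1. a quadric, any $\BP^r\times\BP^s$, or $LG(r,2r)$ or $G(r,2r)$ with $r\geq3$;

2. $G(r,r+s)$ with $r\geq4$ and $s\geq401$, or $D_m/P_m$ with $m\geq405$.

\noindent Then there is an $X^n$ that is not a projection of $Z$, although its set of asymptotic directions at every point is projectively equivalent to $S$.
\end{theorem}

For example, there is a fourfold in $\BP^7$ whose asymptotic directions are two skew lines and which is not a projection of $\BP^2\times\BP^2$. So the original statement of Griffiths and Harris needs all four quadrics.

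Theorems \ref{cone} and \ref{flex} decide whether the asymptotic directions suffice for all spaces of rank two, for both exceptional spaces, and for all but finitely many irreducible spaces of rank at least four. They leave open $G(3,m)$ with $m\geq7$, and finitely many other Grassmannians and spinor varieties. I also do not know whether smoothness of the base scheme would restore part 1 of Theorem \ref{cone} for every irreducible $Z$ other than a quadric.

\section{Moving frames}

\subsection{The model}
Write $Z=G/P$ and $\fg=\fg_{-1}\op\fg_0\op\fg_1$, with $T=\fg_{-1}$. Let $G_0\subset GL(T)$ be the connected group with Lie algebra $\fg_0$. Then $S$ is the union of the closed $G_0$-orbits in $\BP T$. For irreducible $Z$ it is a single nonlinear orbit, itself Hermitian symmetric. For the Segre variety, $T=E\op F$ and $S=\BP E\sqcup\BP F$. Let $\hS\subset T$ be the cone over $S$, and let $\hT_v=\fg_0v$ be its tangent space at $v\neq0$. Call $(v,w)$ a {\it tangent pair} if $v\in\hS\setminus0$ and $w\in\hT_v$.

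The standard presentation of a highest weight module gives
\begin{equation}\label{model}
V=\operatorname{Sym}(T)/(v^2\mid v\in\hS),\qquad Z=\overline{\{[\exp y]\mid y\in T\}}.
\end{equation}
Equivalently, the fundamental forms of $Z$ are the prolongations of $I_2(S)$, see \cite{LM}. Let $N$ be the degree two part of the algebra $V$. Then $II_Z$ is the product $T\times T\to N$, and $|II_Z|=N^*=I_2(S)$.

These quadrics cut out $S$ as a scheme. Thus $y^2=0$ if and only if $y\in\hS$, and for $v\in\hS\setminus 0$ we have $vw=0$ if and only if $w\in\hT_v$. Semicontinuity of rank, and differentiation of $vw=0$, give respectively
\begin{equation}\label{rank}
\dim yT\geq c\quad\text{for all }y\neq0,\qquad\qquad \hT_v\hT_v\subset vT.
\end{equation}

\subsection{Adapted frames}
Write $X$ locally as the graph of $g:U\to\BC^a$, with $U\subset\BC^n$ open, and put $f(x)=(1,x,g(x))$. The second fundamental form at $x$ is the Hessian $g''_x$. An {\it adapted frame} is a holomorphic family of isomorphisms $h(x):T\to\BC^n$ such that
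\begin{equation}\label{adapted}
g''_x(h(x)v,h(x)v)=0\quad\text{for all }v\in\hS.
\end{equation}
The pairs $(x,h)$ satisfying \eqref{adapted} form an analytic set. Under the hypotheses of Theorem \ref{codim} or \ref{cone}, its image in $U$ contains an open set. By Sard's theorem, an adapted frame exists after shrinking $U$.

Use $h$ to identify the tangent spaces of $U$ with $T$, and write $Q=g''_x$. Then $Q$ factors through a linear map $N\to\BC^a$, whose kernel I denote by $K_x$. So $\dim K_x$ is the codimension of $|II_{X,x}|$ in $|II_Z|$, and $y$ is asymptotic if and only if $y^2\in K_x$.

Put $\sigma(v,z)=h^{-1}(\partial_zh)v$. Differentiating \eqref{adapted} gives
\begin{equation}\label{cubic}
g'''(v,v,z)=-2Q(v,\sigma(v,z)),\qquad v\in\hS,\ z\in T.
\end{equation}
This is the formula for the cubic form that underlies the Bertini theorems of \cite{L2}. Differentiate \eqref{cubic} with respect to $v$ in a direction $w\in\hT_v$, put $z=v$, and compare with \eqref{cubic} for $z=w$. For every tangent pair we obtain
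\begin{equation}\label{key}
w\,\sigma(v,v)-v\,\bigl(2\sigma(v,w)-\sigma(w,v)\bigr)\in K_x.
\end{equation}

\begin{remark}\label{test}
If $X^n$ is a projection of $Z^n$, then the projection is a local isomorphism at a general point and takes lines to lines. So the directions of the lines on $\overline X$ through a general point contain a copy of $S$. In particular they span the tangent space. If moreover the asymptotic directions form a copy of $S$, then all of them are directions of lines. Each counterexample below violates one of these two conditions.
\end{remark}

\section{Vanishing tools}

\subsection{Rigid subspaces}

\begin{definition}
A subspace $K\subset N$ is {\it rigid} if, whenever polynomial maps $t:T\to T$ and $\lambda:T\times T\to T$ satisfy
\begin{equation}\label{rel}
w\,t(v)-v\,\lambda(v,w)\in K\quad\text{for all tangent pairs }(v,w),
\end{equation}
one has $t(v)\in\hT_v$ for all $v\in\hS\setminus0$.
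\end{definition}

This property is invariant under the linear automorphisms of $\hS$. The rest of this section proves the following criterion.

\begin{proposition}\label{crit}
Suppose $c\geq2$. If $X$ has an adapted frame for which every $K_x$ is rigid, then $X$ is a projection of $Z$.
\end{proposition}

I first claim that
\begin{equation}\label{sigma}
\sigma(v,w)\in\hT_v\quad\text{for all tangent pairs }(v,w).
\end{equation}
By \eqref{key} and rigidity, $\sigma(v,v)\in\hT_v$. So $g'''(v,v,v)$ vanishes on $\hS$ by \eqref{cubic}, and hence $g'''(v,v,w)=0$ for tangent pairs. Fix $\xi\in\fg_0$ and put $t(v)=\sigma(v,\xi v)$. By \eqref{cubic}, $v\,t(v)\in K_x$ on $\hS$. Differentiating gives $w\,t(v)+v\,dt_v(w)\in K_x$, and a second use of rigidity proves \eqref{sigma}.

The next goal is to find local coordinates $y\in T$ on $U$ and a one-form $\mu$ such that
\begin{equation}\label{pde}
f_{vv}=\mu(v)f_v\quad\text{for all }v\in\hS.
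\end{equation}
Here subscripts denote derivatives along constant vectors in these coordinates.

\subsection{Normalizations for irreducible $Z$}
I show that the $G_0$-structure defined by $h$ is flat. The idea of testing its torsion and curvature on tangent pairs comes from Hwang and Mok \cite{HM}, and a general local flatness theorem of this kind is \cite[Theorem 4.41]{HN}. A direct argument is short, and it also gives \eqref{pde}.

Since $c\geq2$, the rank of $\fg$ is at least three. Let $\alpha$ be the simple root defining $P$, which is long, and let $\theta$ be the highest root. Write $X_\gamma$ for root vectors and identify $T^*$ with $\fg_1$. I use two standard results.

\smallskip
(K) (Kostant \cite{Kos}, see \cite[Theorem 3.3.5]{CS}.) The cohomology $H^2(T,\fg)$ is the sum of the irreducible $\fg_0$-submodules of $\La2T^*\ot\fg$ generated by
$$
\phi_\beta=X_\alpha\ww X_{\alpha+\beta}\ot X_{-\gamma},\qquad\gamma=s_\alpha s_\beta\theta,
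$$
where $\beta$ runs over the simple roots adjacent to $\alpha$. Each has multiplicity one in $\La2T^*\ot\fg$. Those lying in $\La2T^*\ot T$ form a complement to the space of tensors $\partial\eta(y,z)=\eta_yz-\eta_zy$, $\eta\in T^*\ot\fg_0$. Also, $\La2T$ is generated by the vectors $X_{-\alpha}\ww X_{-\alpha-\beta}$.

\smallskip
(F) (Ochiai \cite{Och}, see \cite[Theorem 3.1.12 and \S4.1]{CS}.) Suppose $H^2(T,\fg)$ has no component in $\La2T^*\ot\fg_1$. If a $G_0$-structure has a torsion-free connection whose curvature has no component in $H^2(T,\fg)$, then it is locally isomorphic to the translation invariant structure on $T$.

\begin{lemma}\label{alg}
1. The hypothesis on $H^2(T,\fg)$ in {\rm(F)} holds, and $\La2T$ is spanned by the $v\ww w$ with $(v,w)$ a tangent pair.

2. If $\tau\in\La2T^*\ot T$ satisfies $\tau(v,w)\in\hT_v$ for all tangent pairs, then $\tau=\partial\eta$ for some $\eta\in T^*\ot\fg_0$. For any such $\eta$ there is $\ell\in T^*$ with $\eta_vv=\ell(v)v$ on $\hS$.

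3. If $R\in\La2T^*\ot\fg_0$ satisfies $R(v,w)v\in\langle v,w\rangle$ for all tangent pairs, then $R$ has no component in $H^2(T,\fg)$.

4. If $B:T\to T$ is homogeneous quadratic and $B(v)\in\hT_v$ on $\hS\setminus 0$, then there is $\xi\in T^*\ot\fg_0$ with $B(v)=\xi_vv$ on $\hS$.
\end{lemma}

\begin{proof}
Take the tangent pair $v=X_{-\alpha}$, $w=X_{-\alpha-\beta}$. The space $\hT_v$ is spanned by the $X_{-\delta}\in T$ with $\langle\delta,\alpha^\vee\rangle>0$. Put $j=\langle\theta,\alpha^\vee\rangle+\langle\theta,\beta^\vee\rangle\geq0$. Then $\langle\gamma,\alpha^\vee\rangle=-j$, and the coefficient of $\alpha$ in $\gamma$ is $1-j$. The root $\gamma$ is not in the span of $\alpha$ and $\beta$, because $\theta$ is not. Since $\alpha$ is long, it follows that $j\leq1$. With (K), this proves 1.

If $j=0$, then $\phi_\beta(v,w)\in T\setminus\hT_v$. If $j=1$, then $\phi_\beta(v,w)\in\fg_0$, and $\phi_\beta(v,w)v$ is a nonzero multiple of $X_{-\gamma-\alpha}\notin\langle v,w\rangle$. So the submodules defined by the hypotheses of 2 and 3 contain no $\phi_\beta$. Multiplicity one now gives 3 and the existence of $\eta$ in 2.

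For such an $\eta$ and any tangent pair, $\eta_vw=\tau(v,w)+\eta_wv\in\hT_v$. So $\eta_v$ preserves $\hT_v$. The Gauss map of the smooth nonlinear variety $S$ is generically finite \cite{GH}, and hence is an immersion by homogeneity. Therefore $\eta_vv\in\BC v$. The ratio is a section of $\cO_S(1)$, so it is a linear form.

For 4, $B$ is a section of the middle term of $0\to\cO_S(1)\to\hT(2)\to TS(1)\to0$. The bundle $TS(1)$ is a sum of irreducible homogeneous bundles, one for each simple factor $\mathfrak s$ of $\fg_0$. By Borel-Weil the sections of a summand form an irreducible module, so the nonzero map to it from $T^*\ot\mathfrak s$ is onto. The sections of $\cO_S(1)$ come from $T^*\ot\operatorname{Id}$.
\end{proof}

Write connections in the coordinates $x$ as $\nabla_z=\partial_z+\Gamma_z$. Start with the $G_0$-connection for which $h$ is parallel, so that $\Gamma_zv=-\sigma(v,z)$. By \eqref{sigma}, $\Gamma_wv\in\hT_v$ for tangent pairs. This remains true if we add a $\fg_0$-valued one-form to $\Gamma$. The corrections supplied by Lemma \ref{alg} can be chosen linearly in the data, so they are holomorphic in $x$.

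By part 4 we may arrange that $\Gamma_vv=0$ on $\hS$. Then $\Gamma_vw=-\Gamma_wv$ for tangent pairs, so the torsion satisfies $\tau(v,w)=-2\Gamma_wv\in\hT_v$. By part 2, a further correction makes $\nabla$ torsion-free, with $\Gamma_vv=-\mu(v)v$ on $\hS$ for some one-form $\mu$. Since $f''(v,v)=0$ in the coordinates $x$, for tangent pairs we get
$$
\nabla^2f(v,v)=\mu(v)df(v),\qquad2\nabla^2f(v,w)=\mu(w)df(v)+\mu(v)df(w).
$$
Parallel transport preserves tangent pairs. So we may differentiate the first identity covariantly along $w$, and the second along $v$. Both results lie in $\langle df(v),df(w)\rangle$. By the Ricci identity, the curvature satisfies $R(v,w)v\in\langle v,w\rangle$.

Part 3 and (F) now give coordinates $y\in T$ in which the $G_0$-structure is constant. Their flat connection differs from $\nabla$ by a $\fg_0$-valued form $\eta$ with $\partial\eta=0$. By part 2, passing to it only changes $\mu$. This proves \eqref{pde}.

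\subsection{Normalizations for the Segre variety}
Let $\dim E=r\geq2$ and $\dim F=s\geq2$, so that $N=E\ot F$. By \eqref{sigma}, the distributions $hE$ and $hF$ are integrable, and their leaves are open subsets of affine subspaces of $\BC^n$. The function $g$ is affine on each leaf.

Choose product coordinates $(y_1,y_2)\in E\op F$ for the two foliations which are affine on the two leaves through the origin. For constant $v\in E$ and $w\in F$,
$$
f_{vv}=df(B(v)),\qquad f_{ww}=df(B'(w)).
$$
Here $B(v)\in E$ and $B'(w)\in F$ are quadratic in $v$ and $w$, with $B=0$ on $y_2=0$ and $B'=0$ on $y_1=0$. Compute $f_{vvww}$ from each equation, modulo the image of $df$. The term $Q(B(v),B'(w))$ occurs both times, and we are left with
\begin{equation}\label{seg}
\partial_wB(v)\ot w-v\ot\partial_vB'(w)\in K_x.
\end{equation}

Suppose that $\partial_wB(v)\notin\BC v$ for some $v$ and $w$. Fix this $v$ and write $Lw=\partial_wB(v)$. Then the image of $K_x$ in $(E/v)\ot F$ contains $Lw\ot w$ for every $w$. To rule this out I use the following stronger hypothesis, and {\it in the Segre case Proposition \ref{crit} is asserted only under this hypothesis}:
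\begin{equation}\label{small}
\dim K_x\leq c-2.
\end{equation}
It is the hypothesis of Theorem \ref{codim}, the only place where this case is used.

Choose $\varphi\in E^*$ with $\varphi(v)=0$ and $\varphi\circ L\neq0$. The contraction $\varphi:K_x\to F$ has every $\varphi(Lw)w$ in its image, so it is onto. Thus $\dim K_x\geq s$, contradicting \eqref{small}.

So $\partial_wB(v)\in\BC v$ everywhere. Since $B=0$ on $y_2=0$, we get $B(v)\in\BC v$. Likewise $B'(w)\in\BC w$. This is \eqref{pde}. Moreover \eqref{seg} now reads $d\mu(v,w)\,Q(v,w)=0$. Since $Q\neq0$, the form $d\mu$ vanishes on $E\times F$.

\subsection{Integration}
Let $(v,w)$ be a constant tangent pair with $v\ww w\neq0$, and write $\mu_z=\partial_z\mu$. Polarizing \eqref{pde} gives $2f_{vw}=\mu(w)f_v+\mu(v)f_w$. Compute $f_{vvw}$ from this equation and from \eqref{pde}. Comparing the coefficients of $f_w$ and $f_v$ gives
$$
2\mu_v(v)=\mu(v)^2,\qquad 4\mu_w(v)-2\mu_v(w)=\mu(v)\mu(w).
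$$
The first equation polarizes to $\mu_w(v)+\mu_v(w)=\mu(v)\mu(w)$. Hence $\mu_w(v)=\mu_v(w)$, that is, $d\mu$ vanishes on tangent pairs. By Lemma \ref{alg}.1, or by the end of the previous subsection, $d\mu=0$.

Write $\mu=2d\psi$ and $\tilde f=e^{-\psi}f$. For $v\in\hS$,
$$
\tilde f_{vv}=\bigl(\tfrac14\mu(v)^2-\tfrac12\mu_v(v)\bigr)\tilde f=0.
$$
So the Taylor series of $\tilde f$ at the origin, viewed as a linear map on $\operatorname{Sym}(T)$, kills the ideal in \eqref{model}. It induces a linear map $p:V\to\BC^{n+a+1}$ with $\tilde f(y)=p(\exp y)$. Thus $X$ and the image of $Z$ share an open piece. Since $X$ is connected, they have the same Zariski closure. This proves Proposition \ref{crit}, for irreducible $Z$ as stated and for Segre varieties under \eqref{small}.\qed

\section{Case of large or general subsystems}

\subsection{Small subspaces are rigid}
The first assertion of Theorem \ref{codim} follows from Proposition \ref{crit} and the next lemma.

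\begin{lemma}\label{dim}
If $K\subset N$ is not rigid, then $\dim K\geq c-1$.
\end{lemma}

\begin{proof}
Let $t$ and $\lambda$ satisfy \eqref{rel}, and fix $v$ with $t(v)\notin\hT_v$.

In the Segre case, say $v\in E$, and let $t_F\neq0$ be the $F$-component of $t(v)$. The image of $K$ in $(E/v)\ot F$ contains $(E/v)\ot t_F$, which has dimension at least $c-1$.

In the irreducible case we may assume $v=X_{-\alpha}$. The coroot $\alpha^\vee$ defines a grading
$$
T=T_0\op T_1\op T_2,\qquad T_0=\BC v,\quad T_1=\fn v,\quad T_2=\fn T_1,
$$
where $\fn$ is the part of $\fg_0$ of degree one. We have $\hT_v=T_0\op T_1$. The induced grading of $N$ is $N_2\op N_3\op N_4=vT\op T_1T_2\op T_2T_2$. Let $t_2\neq0$ be the $T_2$-component of $t(v)$.

For $w\in T_1$, the element \eqref{rel} of $K$ has no $N_4$-component, and its $N_3$-component is $wt_2$. Now take $\xi\in\fn$ and differentiate \eqref{rel} along the curve of tangent pairs $(e^{\epsilon\xi}v,e^{\epsilon\xi}w)$. We get
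$$
(\xi w)\,t+w\,\dot t-(\xi v)\,\lambda-v\,\dot\lambda\in K.
$$
The $N_4$-component of this element is $(\xi w)t_2$, and the vectors $\xi w$ span $T_2$. Therefore, by \eqref{rank},
$$
\dim K\geq\dim T_1t_2+\dim T_2t_2=\dim Tt_2-1\geq c-1.\qedhere
$$
\end{proof}

\subsection{Sharpness}\label{sharp}
Choose $u\in\hS$ with $\dim uT=c$, and a nonzero $\ell\in T^*$ vanishing on $\hT_u$. Then $K=u\ker\ell$ has dimension $c-1$. Take products in $N/K$, so that $uz=\ell(z)\nu$ for some $\nu\neq0$. Let $X$ be the graph of
$$
g:T\to N/K,\qquad g(x)=x^2+\ell(x)^3\nu.
$$
Since $u^2=0$,
$$
\tfrac12g''_x(z,z)=z^2+3\ell(x)\ell(z)^2\nu=\bigl(z+\tfrac32\ell(x)\ell(z)u\bigr)^2.
$$
The substitution on the right is invertible, as $\ell(u)=0$. So $|II_{X,x}|\simeq K^\perp$ at every point. A line on $X$ with direction $z$ has $\ell(z)=0$, so $X$ is not a projection of $Z$ by Remark \ref{test}. This completes the proof of Theorem \ref{codim}.\qed

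\subsection{General subsystems}
I now prove part 2 of Theorem \ref{cone}. It is vacuous for $\BO\BP^2$. For $E_7/P_7$ it concerns only the full system, which is covered by Theorem \ref{codim}.

For the other spaces, keep the grading above. Let $\rho$ be the minimum of $\dim T_1t$ over $t\in T_2\setminus0$. It is attained on the closed orbit $S\cap\BP T_2$, where one finds
$$
\begin{array}{c|ccc}
&G(r,r+s),\ s\geq3&LG(r,2r),\ r\geq3&D_m/P_m,\ m\geq5\\ \hline
\rho&r+s-4&r-2&2m-8\\
n-c&r+s-1&r&2m-3
\end{array}
$$
In every case $\rho(n-c)\geq c$.

Let $K\subset N$ be general of codimension $k\geq n$. Then $K\cap vT=0$, and the image of $K$ in $N/vT$ is general of codimension $k-c$. For this image to contain a given $T_1t$ is a condition of codimension at least $\rho(k-c)\geq c$, while $\dim\BP T_2=c-1$. So it contains no $T_1t$, and the multiplication map
$$
T/\hT_v\to\operatorname{Hom}\bigl(\hT_v,\,N/(K+vT)\bigr)
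$$
is injective. The same then holds for general $v\in\hS$, so $K$ is rigid.

Since $k\geq n$, the general system $K^\perp$ has no base point outside $S$. Hence, if $|II_{X,x}|\simeq K^\perp$, then $K_x$ is the image of $K$ under a linear automorphism of $\hS$. Proposition \ref{crit} applies.\qed

\section{Case of $G(2,m)$, $\BS_{10}$, $\BO\BP^2$, $D_6/P_6$ and $E_7/P_7$}

Under the hypothesis of part 1 of Theorem \ref{cone}, the set of asymptotic directions contains $h(x)S$, and so equals it. Thus $K=K_x$ contains no nonzero square $y^2$. It remains to show that such a $K$ is rigid.

\subsection{$G(2,m)$}
Here $T=E\ot\BC^2$ with $\dim E\geq3$, and $N=\La2E$. The squares are the decomposable vectors. Suppose \eqref{rel} holds with $t(v)\notin\hT_v$. Write $v=e\ot f_1$ and $t(v)\equiv e'\ot f_2$ modulo $\hT_v$, where $f_1,f_2$ is a basis of $\BC^2$ and $e\ww e'\neq0$.

Taking $w=u\ot f_1$ in \eqref{rel} and using \eqref{rank}, we obtain a linear map $L:E\to E$ with
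$$
u\ww e'-e\ww Lu\in K\quad\text{for all }u\in E.
$$
Choose a complement $E_1$ to $\langle e,e'\rangle$. Let $u\in E_1$ be an eigenvector of $L|_{E_1}$ followed by the projection to $E_1$. Then the displayed element is nonzero and lies in $\La2\langle e,e',u\rangle$. So it is decomposable, a contradiction.

\subsection{$\BS_{10}$ and $\BO\BP^2$}
For $\BS_{10}$, the group $G_0$ is transitive on $N\setminus0$, so $K=0$. For $\BO\BP^2$, we have $N=\BC^{10}$ and every null vector is a square. So $\dim K\leq1$. In both cases Lemma \ref{dim} applies.

\subsection{$D_6/P_6$ and $E_7/P_7$}
Let $\BA$ be the complexified quaternions or octonions, of dimension $d=4$ or $8$, so that $c=d+2$. Identify both $T$ and $N$ with the Jordan algebra $J$ of $3\times3$ Hermitian matrices over $\BA$, in such a way that $y^2$ is the adjugate $y^\#$. Every matrix of rank one or three is an adjugate. So all nonzero elements of $K$ have rank two.

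By Lemma \ref{dim}, it suffices to show that $\dim K\leq d$. I use the usual Chern class method for spaces of matrices of constant rank. For $d=4$ such spaces are classified in \cite{MM}.

Let $k\in K\setminus0$, and let $H_k\subset J$ be the kernel of the differential of $\det$ at $k$. The normal form $k=\operatorname{diag}(1,1,0)$ shows two things. First, the quadratic form $\det(k,\cdot,\cdot)$ on $H_k$ has as its radical the upper left $2\times2$ block $J_k$, of dimension $d+2$. Second, on $J_k$ the adjugate is a nondegenerate quadratic form with values in $\BC k^\#$.

So on $\BP K$ we have bundles $\mathcal J\subset\mathcal H\subset J\ot\cO$, where the last quotient is $\cO(2)$. The bundle $\mathcal J(1)$ is self-dual. The bundle $\mathcal H/\mathcal J$ has rank $2d$ and carries a nondegenerate quadratic form with values in $\cO(1)$.

Since $\det$ vanishes on $K$, the space $K$ lies in $H_k$ and is isotropic there. Since $K$ has no element of rank one, $K\cap J_k=\BC k$. Hence $\mathcal Q=(K\ot\cO)/\cO(-1)$ is an isotropic subbundle of $\mathcal H/\mathcal J$, and $\dim K\leq d+1$.

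If equality holds, then $[\mathcal H/\mathcal J]=[\mathcal Q]+[\mathcal Q^*(1)]$ in the Grothendieck group of $\BP^d$. It follows that
$$
[\mathcal J(1)]=[\cO]+(2d+2)[\cO(1)]-(d+1)[\cO(2)].
$$
Thus $\operatorname{ch}_3\mathcal J(1)=-(d+1)c_1(\cO(1))^3$, which is nonzero as $d\geq3$. This contradicts self-duality, and completes the proof of Theorem \ref{cone}.\qed

\section{Case of $\BP^r\times\BP^s$, $LG(r,2r)$ and $G(r,2r)$}

This section proves part 1 of Theorem \ref{flex}. Quadrics are covered by \S\ref{sharp}, where $K=0$.

\subsection{Segre varieties}
Let $r\leq s$. Let $E$ and $F$ be the spaces of polynomials in one variable of degree less than $r$ and less than $s$, and fix a nonzero $\ell\in E^*$. Using the product of polynomials, let $X\subset\BP^{2r+2s-1}$ be the graph of
$$
g(x_1,x_2)=x_1x_2+\ell(x_1)x_1^2,\qquad(x_1,x_2)\in E\op F.
$$
Then
$$
\tfrac12g''_x(z,z)=z_1\bigl(z_2+\ell(x_1)z_1+2\ell(z_1)x_1\bigr).
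$$
The polynomial ring has no zero divisors, so the asymptotic directions are a $\BP^{r-1}$ and a disjoint $\BP^{s-1}$. A line on $X$ with direction $z$ has $\ell(z_1)z_1^2=0$, hence $\ell(z_1)=0$. Remark \ref{test} applies.

\subsection{$G(r,2r)$ and $LG(r,2r)$}
Here $T$ consists of all $r\times r$ matrices, or of the symmetric ones, and $y^2$ is the matrix $\La2y$ of $2\times2$ minors. Define an involution $D$ of $T$ by $Dy={}^ty$ in the first case. In the second case put $Dy=\iota y\iota$, where $\iota=\operatorname{diag}(-1,1,\dots,1)$. Write $y=y_++y_-$ for the decomposition into eigenvectors of $D$.

I claim that $y_+^2+y_-^2=\frac12\bigl(y^2+(Dy)^2\bigr)$ vanishes exactly on $\hS$. It vanishes there because $D$ preserves rank. A matrix of rank at least three is determined up to sign by its $2\times2$ minors. So a zero of rank at least three would satisfy $Dy=\pm iy$, which is impossible. If $y$ has rank two, then $y^2+(Dy)^2$ has the form $\omega\ot\omega'+\omega'\ot\omega$ in the first case and $\omega\ot\omega+\iota\omega\ot\iota\omega$ in the second, with $\omega,\omega'\neq0$. The first is not zero, and neither is the second, since $\iota\omega\neq\pm i\omega$.

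Fix a nonzero linear form $\ell$ with $\ell\circ D=\ell$, and put $u=1+\ell(x)$. Let $X$ be the graph, over $u\neq0$, of
$$
g(x)=x_+^2+x_-^2/u.
$$
Put $z'=z_--\ell(z)x_-/u$. Then
$$
g(x+\epsilon z)=g(x)+\epsilon g'_x(z)+\epsilon^2\Bigl(z_+^2+\frac{z'^2}{u+\epsilon\ell(z)}\Bigr).
$$
By the claim, $z$ is asymptotic if and only if $v=z_++u^{-1/2}z'$ lies in $\hS$. So the asymptotic directions form a copy of $S$. For general $v\in\hS$ we have $\ell(z)=\ell(v)\neq0$ and $z_+^2=v_+^2\neq0$. Then the bracket is not identically zero in $\epsilon$, and $z$ is not the direction of a line. Remark \ref{test} applies.\qed

\section{Case of large Grassmannians and spinor varieties}

This section proves part 2 of Theorem \ref{flex}. The plan is to shear the cone $\hS$ along a subspace $Y$ spanned by forms of large rank, and to check that enough quadrics survive. The constants have not been optimized.

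\subsection{Model for $D_m/P_m$}
Let $\dim W=m\geq405$. We have $T=\La2W$ and $N=\La4W$, and $\hS$ consists of the decomposable vectors. Write $W=A\op B$, where $A$ has basis $a_0,\dots,a_4$, and put $A'=\langle a_1,\dots,a_4\rangle$. Choose independent vectors $b_{jk}\in B$, for $1\leq j\leq100$ and $1\leq k\leq4$, and put
$$
y_j=\sum_{k=1}^4a_k\ww b_{jk},\qquad Y=\langle y_1,\dots,y_{100}\rangle.
$$
Bidegrees refer to the splitting $A\op B$.

\begin{lemma}\label{syz}
Let $\Omega=\sum_jz_j\ww y_j$. Let $p\in\La2A$ be nonzero and decomposable, and let $a\in A$ and $b\in B$.

1. Suppose all $z_j\in\La2A$. If $\Omega\in p\ww A\ww B$, then all $z_j\in\BC p$. If $\Omega\in\La3A\ww b$, then all $z_j=0$.

2. Suppose all $z_j\in A\ww B$. If $\Omega\in p\ww\La2B$, then $\sum z_j\ot y_j\in\La2Y$, and so $\Omega=0$.

3. Suppose all $z_j\in\La2B$. If $\Omega\in a\ww\La3B$, then all $z_j=0$.

\noindent In particular, the kernel of $T\ot Y\to N$ is $\La2Y$.
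\end{lemma}

\begin{proof}
1. The coefficient of $b_{jk}$ in $\Omega$ is $z_j\ww a_k$. In the first case $z_j\ww A'\subset p\ww A$. So for $e$ in the plane of $p$, the three-form $e\ww z_j$ is divisible by four independent vectors, and therefore vanishes. Thus $z_j\in\BC p$. In the second case $\dim(z_j\ww A')\leq1$, whereas $z_j\neq0$ would make this dimension at least two.

2. For $\alpha\in A^*$, let $B_\alpha$ be the span of the contractions $y_j(\alpha)$. If forms $\alpha_i$ are independent on $A'$, then all the $y_j(\alpha_i)$ are independent. For $\alpha$ vanishing on the plane of $p$, and any $\alpha'$,
\begin{equation}\label{contr}
\sum_j\bigl(z_j(\alpha)\ww y_j(\alpha')+y_j(\alpha)\ww z_j(\alpha')\bigr)=0.
\end{equation}
If $\alpha$ and $\alpha'$ are independent on $A'$, then Cartan's lemma modulo $B_{\alpha'}$ gives $z_j(\alpha')\in B_\alpha+B_{\alpha'}$. There are two choices of $\alpha$ that are independent on $A'$, so $z_j(\alpha')\in B_{\alpha'}$ for general $\alpha'$.

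A linear map that is pointwise proportional to a linear map of rank at least two is a constant multiple of it. Hence $z_j=\sum c_{ji}y_i$ with constant $c_{ji}$. Now \eqref{contr} gives $c_{ji}+c_{ij}=0$.

3. If $\alpha(a)=0$ and $\alpha|_{A'}\neq0$, then $\sum y_j(\alpha)\ww z_j=0$, so $z_j\in B_\alpha\ww B$. There are three such $\alpha$ that are independent on $A'$, and the three spaces $B_\alpha\ww B$ have zero intersection.

The last assertion follows because the three cases give different bidegrees.
\end{proof}

\begin{lemma}\label{join}
If $y\ww y\in T\ww Y$, then $y\in\hS+Y$.
\end{lemma}

\begin{proof}
We may translate $y$ by elements of $Y$. Write $y=p+\eta+\zeta$ in $\La2A\op(A\ww B)\op\La2B$. Bidegrees $(4,0)$ and $(0,4)$ give $p\ww p=\zeta\ww\zeta=0$.

Suppose $p\neq0$. By bidegree $(3,1)$ and Lemma \ref{syz}.1, we may translate so that $p\ww\eta=0$. Then $y=v+\zeta'$, where $v\in\hS$ has $\La2A$-component $p$, and $\zeta'\in\La2B$. The $(2,2)$-component of $y\ww y$ is $2p\ww\zeta'$. By Lemma \ref{syz}.2, $\zeta'=0$.

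Suppose $p=0$, and view $\eta$ and the $y_j$ as maps $B^*\to A$. Consider the $\beta\in B^*$ such that $y_j(\beta)=\tau_je$ for all $j$, for some $\tau\in\BC^{100}$ and $e\in A'$. They form an irreducible cone that spans $B^*$. For two of them, bidegree $(2,2)$ gives
\begin{equation}\label{four}
\eta(\beta)\ww e\ww\eta(\beta')\ww e'=0.
\end{equation}
Put $\Pi=0$ if $\eta(\beta)\ww e$ is always zero. Otherwise put $\Pi=\langle\eta(\beta),e\rangle$ for one choice where it is not. In both cases $\eta(\beta')\ww e'=0$ in $\La2(A/\Pi)$ for all choices of $\beta'$ and $e'$.

The map $A'\to A/\Pi$ has rank at least two. Taking $\tau=0$ shows that, modulo $\Pi$, the map $\eta$ kills the annihilator of the $b_{jk}$. Taking $\tau$ fixed and varying $e'$ then shows that $\eta$ agrees modulo $\Pi$ with an element of $Y$. Translate so that $\eta(B^*)\subset\Pi$. If $\eta$ had rank two, general $\beta$ and $\beta'$ would violate \eqref{four}. So $\eta=a\ww b$. Finally, bidegree $(1,3)$ and Lemma \ref{syz}.3 give $\eta\ww\zeta=0$. Thus $y\ww y=0$.
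\end{proof}

\subsection{The construction}
Let $\pi:T\to T'=\La2A$ be the projection, which kills $Y$. Fix a linear identification $Y=T'\ot T'$. For $x\in T$ put
$$
C_x=\{v+\pi v\ot\pi x\mid v\in\hS\}.
$$
This is the image of $\hS$ under a unipotent linear map.

Let $\mathcal G$ be the space of functions
$$
g(x)=q(x,x)+R(\pi x),\qquad q\in N^*,\quad R\text{ a polynomial of degree at most }4,
$$
such that the quadric $g''_x$ vanishes on $C_x$ for every $x$. Let $X$ be the graph of a basis of $\mathcal G$.

By Lemma \ref{syz}, every bilinear form on $T\times Y$ that is symmetric on $Y\times Y$ is the restriction of some $q\in N^*$. Each of the following restrictions, with the given $R$, yields elements of $\mathcal G$. To check this, put $\theta=\pi v\ot\pi x$ and note that $q(v+\theta,v+\theta)=2q(v,\theta)+q(\theta,\theta)$ for $v\in\hS$.

\smallskip
(a) $q(T,Y)=0$ and $R=0$.

\smallskip
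(b) $q(z,u\ot p)=\Psi(\pi z,u,p)$ and $R(p)=-\frac23\Psi(p,p,p)$. Here $\Psi$ is a trilinear form on $T'$ that is either symmetric, or skew in its first two arguments. In this case $q(\theta,\theta)=0$ and $q(v,\theta)=\Psi(\pi v,\pi v,\pi x)$.

\smallskip
(c) Let $\Phi(u\ot p,u'\ot p')$ be a bilinear form on $Y$ that is either symmetric in $u,p,u',p'$, or equal to $\omega(u,u')\omega'(p,p')$ with $\omega$ and $\omega'$ skew. Choose any $\varphi_p\in(\La3A\ww B)^*$, linear in $p\in T'$, such that $\varphi_p(y\ww u)=\Phi(y,u\ot p)$ for $y\in Y$ and $u\in T'$. This is possible by Lemma \ref{syz}.1. Put
$$
q(z,u\ot p)=\varphi_p(z_{11}\ww u),\qquad R(p)=-\tfrac16\Phi(p\ot p,p\ot p),
$$
where $z_{11}$ is the component of $z$ in $A\ww B$. In this case $q(\theta,\theta)=\Phi(\theta,\theta)$, and $q(v,\theta)=0$ because $v_{11}\ww\pi v=0$.

\smallskip
I claim that every asymptotic vector $z$ at $x$ lies in $C_x$. By (a) and Lemma \ref{join}, we can write $z=v+\theta+y$ with $v\in\hS$, $\theta=\pi v\ot\pi x$ and $y\in Y$. Since $\pi y=0$, for every $g\in\mathcal G$,
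\begin{equation}\label{last}
0=\tfrac12g''_x(z,z)=q(2v+2\theta+y,\,y).
\end{equation}

Suppose $\pi v\neq0$. The skew forms in (b) give $y=\pi v\ot p$ for some $p$. The symmetric ones then give $p=0$.

Suppose $\pi v=0$. Then $\theta=0$ and $v_{11}=a\ww b$. Write $y=\sum u_i\ot p_i$, where the $p_i$ are a basis of $T'$. For the functions (c), equation \eqref{last} reads
$$
2\sum_i\varphi_{p_i}(a\ww b\ww u_i)+\Phi(y,y)=0.
$$
When $\Phi=0$, the $\varphi_{p_i}$ are arbitrary forms vanishing on $Y\ww T'$. So each $a\ww b\ww u_i$ lies in $Y\ww T'$, and is zero by Lemma \ref{syz}.1. Hence $\Phi(y,y)=0$ for all $\Phi$ in (c). The products of skew forms give $y=u\ot p$, and the symmetric forms then give $y=0$.

So the asymptotic cone of $X$ at $x$ is exactly $C_x$. If $\pi v\neq0$, then some function in (b) has a nonzero cubic term along the direction $v+\theta$, so this is not the direction of a line. By Remark \ref{test}, $X$ is not a projection of $D_m/P_m$.

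\subsection{Grassmannians}
Take $W=E\op F$ with $\dim E=s\geq401$ and $\dim F=r\geq4$. Make the choices above so that $A'\subset F$, and so that $a_0$ and the $b_{jk}$ lie in $E$. Then $Y\subset E\ww F\simeq E\ot F$, and $\hS\cap(E\ww F)$ is the cone of rank one tensors.

Restrict the functions in $\mathcal G$ to $E\ww F$. The asymptotic cone of the resulting graph at $x$ is
$$
C_x\cap(E\ww F)=\{v+\pi v\ot\pi x\mid v\in\hS\cap(E\ww F)\},
$$
which is linearly equivalent to that of $G(r,r+s)$. The vector $v=a_0\ww a_1$ has $\pi v\neq0$, so it again gives an asymptotic direction that is not the direction of a line. This completes the proof of Theorem \ref{flex}.\qed

\end{document}
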